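\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hex}{\mathsf{H}}
\newcommand{\Tri}{\mathsf{T}}
\newcommand{\Oct}{\mathsf{O}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Closed line sets and the minimum weight of the dual code of points and lines in Moufang generalised polygons}
\author{Claude}
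\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dual codes of finite generalised polygons have been studied since the 1980s, and later as LDPC codes. For three families of Moufang polygons, even the order of magnitude of the minimum weight has remained open: the quadrangles $Q(4,q)$ with $q$ odd, the dual Hermitian quadrangles $H(4,q^2)^D$, and the dual split Cayley hexagons in characteristic different from $3$.

We determine this order of magnitude for all three families, by studying the configuration of lines that a code word defines in a projective space. For $Q(4,q)$, $q\geq5$ odd, the minimum weight lies between $(q+2)(q+3)/3$ and $q^2-1$. For $H(4,q^2)^D$ it has order $q^3$. For the dual split Cayley hexagon it has order $q^3$ in characteristic $2$ and order $q^4$ in characteristic at least $5$. As a consequence, the minimum weight is known up to an absolute constant factor for every finite Moufang polygon. The lower bounds hold over every field, and for stopping sets.
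\end{abstract}

\noindent
{\bf Keywords: generalised polygon, dual code, minimum weight, stopping set}\\
{\bf MSC2020: 51E12, 51E22, 94B05}

\section{Introduction}

Let $\Gamma$ be a finite generalised $2n$-gon of order $(s,t)$, with $s,t\geq 2$ and $n\in\{2,3,4\}$. So lines have $s+1$ points, points are on $t+1$ lines, and the incidence graph has diameter $2n$ and girth $4n$. Exchanging points and lines gives the dual polygon $\Gamma^D$. The \emph{dual code} of $\Gamma$ over a field consists of all maps from the point set to that field whose values add up to zero on each line. The \emph{support} of a code word is the set of points where it is non-zero, and its \emph{weight} is the number of such points.

No line meets the support of a code word in exactly one point. Sets with this property are called \emph{sets without tangents}. They are the \emph{stopping sets} that govern iterative erasure decoding (see e.g.\ \cite{vdv}), and polygon codes have been proposed for iterative decoding in \cite{liu,vontobel}.

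The finite Moufang $2n$-gons are, up to duality, the quadrangles $Q(4,q)$, $Q^-(5,q)$ and $H(4,q^2)$, the split Cayley hexagon $\Hex(q)$, the twisted triality hexagon $\Tri(q,q^3)$, and the Ree--Tits octagon $\Oct(q)$ of order $(q,q^2)$. The duals of $Q(4,q)$, $Q^-(5,q)$ and $\Tri(q,q^3)$ are $W(q)$, $H(3,q^2)$ and $\Tri(q^3,q)$. We refer to \cite{paynethas,hvm} for background. We always write $q=p^h$ with $p$ prime, and $d^\perp(\Gamma)$ for the minimum weight of the dual code over $\F_p$.

Two general lower bounds are available. The first one comes from the girth.

\begin{result}[see \cite{bagchi,liu}]\label{res:tree}
We have $d^\perp(\Gamma)\geq 2(1+t+\cdots+t^{n-1})$, with equality if $\Gamma$ has a subpolygon of order $(1,t)$.
\end{result}

This gives the minimum weight for $W(q)$, $H(3,q^2)$, $\Hex(q)$, $\Tri(q^3,q)$ and $\Oct(q)^D$. By self-duality it also covers $Q(4,q)$ for $p=2$ and $\Hex(q)^D$ for $p=3$. The second bound uses that a support induces a subgraph of minimum degree at least $t+1$ in the collinearity graph.

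\begin{result}[the eigenvalue bound; see \cite{tanner} and {\cite[Section 6.5]{bcn}}]\label{res:eigen}
Let $\theta=s-1+2\cos(\pi/n)\sqrt{st}$ be the second largest eigenvalue of the collinearity graph of $\Gamma$. Then
\[
d^\perp(\Gamma)\geq\frac{(s+1)(t+1-\theta)}{s(t+1)-\theta}\sum_{i=0}^{n-1}(st)^i .
\]
\end{result}

When $t/s$ and $s$ tend to infinity, the fraction tends to $1$, and there is always a code word of weight at most $2\sum_{i<n}(st)^i$ (Example \ref{ex:general}). This gives the order of magnitude for $Q^-(5,q)$, $H(4,q^2)$, $\Tri(q,q^3)$ and $\Oct(q)$.

Three families are left: $Q(4,q)$ with $q$ odd, $H(4,q^2)^D$, and $\Hex(q)^D$ with $p\neq3$. For the first two, Kim, Mellinger and Storme \cite{kms} proved lower bounds of order $q^{3/2}$ and $q^{5/2}$, whereas the known code words have weight of order $q^2$ and $q^3$; see also \cite{psv}. We are not aware of later bounds with larger exponents. For the third family we know of no lower bound of order larger than $q^2$, and Example \ref{ex:general} has weight of order $q^4$. We close these three gaps.

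\begin{mtheorem}
Let $q=p^h$, $p$ prime.
\begin{itemize}
\item[(i)] We have $d^\perp(Q(4,3))=10$, and for odd $q\geq5$,
\[ \tfrac13(q+2)(q+3)\leq d^\perp(Q(4,q))\leq q^2-1. \]
\item[(ii)] For $p\geq5$,
\[ \tfrac1{60}(q^2-1)(q-2)(2q-1)\leq d^\perp(\Hex(q)^D)\leq 2(q^4+q^2+1). \]
\item[(iii)] For $p=2$,
\[ \tfrac1{12}(q^2-1)(q-2)\leq d^\perp(\Hex(q)^D)\leq 2q^3. \]
\item[(iv)] For all $q$,
\[ q^3-12q^2-q\leq d^\perp(H(4,q^2)^D)\leq 2(q^3+1). \]
\end{itemize}
The lower bounds hold for the size of every non-empty set without tangents. Parts (i), (ii) and (iv) remain true for the dual code over an arbitrary field.
\end{mtheorem}

\begin{corollary}\label{cor:table}
Up to an absolute constant factor, $d^\perp(\Gamma)$ is given for every finite Moufang $2n$-gon by the following table. The starred entries come from the Main Theorem.
\[
\begin{array}{l|l||l|l}
\Gamma & d^\perp & \Gamma & d^\perp\\ \hline
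W(q),\ H(3,q^2) & q & \Hex(q),\ \Tri(q^3,q) & q^2\\
Q(4,q),\ p=2 & q & \Hex(q)^D,\ p=3 & q^2\\
Q(4,q),\ p\geq3 & q^2\ (*) & \Hex(q)^D,\ p=2 & q^3\ (*)\\
Q^-(5,q) & q^3 & \Hex(q)^D,\ p\geq5 & q^4\ (*)\\
H(4,q^2)^D & q^3\ (*) & \Tri(q,q^3) & q^8\\
H(4,q^2) & q^5 & \Oct(q)^D & q^3\\
 & & \Oct(q) & q^9
\end{array}
\]
\end{corollary}

Apart from $Q(4,3)$, we do not determine the exact minimum weight in the starred cases, nor the best constants.

Our strategy has a parallel in the work of De Boeck and Van de Voorde \cite{dbvdv} on projective planes. They first turn a code word of small weight into an embedded configuration. They then exclude that configuration by evaluating one product of slopes along two of its lines, with the theorems of Menelaos and Ceva, and finding two incompatible values. This second step is in the tradition of Segre's lemma of tangents \cite{segre}. In our polygons, we evaluate a derivative of an auxiliary polynomial. In $W(q)$, two concurrent lines give values of opposite sign for this derivative (Lemma \ref{lem:sign}). In $\Hex(q)$ the comparison has to be carried one order further.

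The use of a vanishing polynomial of least degree goes back to Dvir \cite{dvir} and to the solutions of the joints problem \cite{guthkatz,kss,quilodran}. The nearest incidence results that we know are those of Koll\'ar \cite{kollar} on lines in $3$-space and of Ellenberg, Solymosi and Zahl \cite{esz} on tangencies, where a contact structure also appears. These bounds concern $O(p^2)$ lines or curves in characteristic $p$; for prime $q$ they should also yield a quadratic lower bound in (i), with a smaller constant. For (iv) we use Castelnuovo's method of hyperplane sections in place of derivatives; related genus estimates for unions of lines appear in \cite{kollar}.

\section{Closed line sets}

\subsection{Preliminaries}

\begin{definition}
A non-empty set $\cL$ of lines of a generalised polygon is \emph{closed} if every point on a line of $\cL$ lies on at least two lines of $\cL$.
\end{definition}

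The closed line sets of $\Gamma$ are precisely the non-empty sets without tangents of $\Gamma^D$. In this section $\cL$ is a closed line set, $N=|\cL|$, and $\cP$ is the set of points on the lines of $\cL$. Counting flags gives
\begin{equation}\label{eq:flags}
2|\cP|\leq (s+1)N .
\end{equation}
So it suffices to show that $\cP$ is large, which we do by showing that few polynomials vanish on it. We write $\partial_i$ for the formal derivative with respect to $X_i$. A polynomial \emph{vanishes identically} on a line if its restriction to a linear parametrisation of that line is the zero polynomial.

\begin{lemma}\label{lem:descent}
Let $Z\subseteq\F_q^m$ be non-empty. Let $E$ be a set of polynomials over $\F_q$ in $m$ variables which is closed under partial derivatives, and such that $g^p\in E$ implies $g\in E$. Suppose that whenever $f\in E$ vanishes on $Z$, so do all partial derivatives of $f$. Then no non-zero element of $E$ vanishes on $Z$.
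\end{lemma}
\begin{proof}
Otherwise, let $f$ be such an element of least degree. It is not constant. Its partial derivatives lie in $E$, vanish on $Z$ and have smaller degree, so they are zero. As $\F_q$ is perfect, $f=g^p$ for some polynomial $g$. Then $g\in E$ vanishes on $Z$ and has smaller degree than $f$, a contradiction.
\end{proof}

\subsection{Closed line sets in $W(q)$, $q$ odd}

Let $\langle\cdot,\cdot\rangle$ be a non-degenerate alternating form on $\F_q^4$. The points of $W(q)$ are those of $\PG(3,q)$, and its lines are the totally isotropic lines. We write $x\in\cP$ when the vector $x$ represents a point of $\cP$, and we put $D_v=\sum_i v_i\partial_i$ for $v\in\F_q^4$.

\begin{lemma}\label{lem:plane}
Let $f$ be a form of degree at most $q$ that vanishes on $\cP$. If $x\in\cP$ and $\langle x,v\rangle=0$, then $D_vf(x)=0$.
\end{lemma}
\begin{proof}
The form $f$ has $q+1$ zeros on each line of $\cL$, so it vanishes identically on these lines. Two of them pass through $x$, and the linear map $v\mapsto D_vf(x)$ is zero on both corresponding $2$-spaces. These $2$-spaces span $x^\perp$.
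\end{proof}

\begin{lemma}\label{lem:sign}
Let $q$ be odd and let $f$ be a form of degree at most $q$ that vanishes on $\cP$. Then all partial derivatives of $f$ vanish on $\cP$.
\end{lemma}
\begin{proof}
Fix $x\in\cP$ and two lines of $\cL$ through it, spanned by $x,u$ and by $x,v$. Since $x^\perp$ is not totally isotropic, $\langle u,v\rangle\neq0$. Choose $w$ with $\langle x,w\rangle=1$. By Lemma \ref{lem:plane}, it is enough to show that $D_wf(x)=0$. Consider
\[
g(X)=\langle X,w\rangle D_vf(X)-\langle X,v\rangle D_wf(X),
\]
which is zero or a form of the same degree as $f$. For $y\in\cP$, the value $g(y)$ is the derivative of $f$ at $y$ in the direction $\langle y,w\rangle v-\langle y,v\rangle w\in y^\perp$. So $g$ vanishes on $\cP$, and Lemma \ref{lem:plane} applied to $g$ gives $D_ug(x)=0$. Expanding this, with $D_vf(x)=0$ and $\langle x,v\rangle=0$, we obtain
\begin{equation}\label{eq:first}
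D_uD_vf(x)=\langle u,v\rangle\,D_wf(x).
\end{equation}
The same computation along the other line, that is, with $u$ and $v$ exchanged, gives
\begin{equation}\label{eq:second}
D_vD_uf(x)=-\langle u,v\rangle\,D_wf(x).
\end{equation}
The left hand sides of \eqref{eq:first} and \eqref{eq:second} are equal. As $q$ is odd, $D_wf(x)=0$.
\end{proof}

\begin{theorem}\label{thm:symplectic}
A closed line set in $W(q)$, $q$ odd, has at least $(q+2)(q+3)/3$ lines.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:sign}, we can apply Lemma \ref{lem:descent} to the forms of degree at most $q$ and a set of vectors representing $\cP$. So evaluation on $\cP$ is injective on the space of forms of degree $q$, and $|\cP|\geq\binom{q+3}{3}$. Now use \eqref{eq:flags} with $s=q$.
\end{proof}

\begin{remark}
For $q$ even, Equations \eqref{eq:first} and \eqref{eq:second} coincide. In that case the $2(q+1)$ lines of a suitable hyperbolic quadric form a closed line set.
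\end{remark}

\subsection{Closed line sets in $\Hex(q)$, $p\geq5$}\label{sec:hex}

The notation and the lemma of this subsection apply in every characteristic. We use the description of $\Hex(q)$ due to Tits (see \cite[Section 2.4]{hvm}). Its points are those of the quadric $X_0X_4+X_1X_5+X_2X_6=X_3^2$ in $\PG(6,q)$. Its lines are the lines of this quadric whose Grassmann coordinates satisfy
\[
p_{12}=p_{34},\quad p_{54}=p_{32},\quad p_{46}=p_{31},\quad p_{20}=p_{35},\quad p_{65}=p_{30},\quad p_{01}=p_{36}.
\]
We call a point \emph{affine} if $X_4\neq0$, and then normalise $X_4=1$. The coordinates $(X_1,X_2,X_3,X_5,X_6)$ identify the affine points with $\AG(5,q)$, and from now on $X_0$ stands for the polynomial $X_3^2-X_1X_5-X_2X_6$. A line of $\Hex(q)$ through an affine point becomes a line of $\AG(5,q)$, on which $X_0$ has degree at most $1$.

Let $\cA$ be the set of affine points of $\cP$. The group of $\Hex(q)$ is transitive on points, so we may assume that $\cA\neq\emptyset$. Each line has at most $q$ affine points, so
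\begin{equation}\label{eq:affine}
2|\cA|\leq qN .
\end{equation}

If a line of $\Hex(q)$ through the affine point $x$ has direction $y$, the first three equations above read
\[
y_3=x_2y_1-x_1y_2,\qquad y_5=x_2y_3-x_3y_2,\qquad y_6=x_3y_1-x_1y_3 .
\]
Hence $y$ is a linear combination of $U(x)$ and $V(x)$, the coefficient vectors at $x$ of the derivations
\begin{align*}
U&=\partial_1+X_2\partial_3+X_2^2\partial_5+(X_3-X_1X_2)\partial_6,\\
V&=\partial_2-X_1\partial_3-(X_3+X_1X_2)\partial_5+X_1^2\partial_6 .
\end{align*}
Since $x$ is on $q+1$ lines, every direction in the span of $U(x)$ and $V(x)$ occurs.

Let $E_d\subseteq\F_q[X_1,X_2,X_3,X_5,X_6]$ be the span of all products of at most $d$ factors taken from $X_0,X_1,X_2,X_3,X_5,X_6$. It contains all polynomials of degree at most $d$, and its elements have degree at most $2d$. The relations between the six generators are the multiples of one quadratic relation, so
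\begin{equation}\label{eq:dimE}
\dim E_d=\binom{d+6}{6}-\binom{d+4}{6}=\frac{(d+1)(d+2)(d+3)(d+4)(2d+5)}{120}.
\end{equation}
We have $UX_0=X_2X_3-X_5$ and $VX_0=-X_1X_3-X_6$. So $U$ and $V$ map each generator into $E_2$, and hence map $E_d$ into $E_{d+1}$. In the same way, each $\partial_i$ maps $E_d$ into itself.

\begin{lemma}\label{lem:propagate}
If $f\in E_{q-1}$ vanishes on $\cA$, then $f$ vanishes identically on every line of $\cL$ that meets $\cA$, and $Uf$ and $Vf$ vanish on $\cA$. If moreover $f\in E_{q-3}$, then every polynomial obtained from $f$ by applying at most three operators from $\{U,V\}$ vanishes on $\cA$.
\end{lemma}
\begin{proof}
On such a line, $f$ has degree at most $q-1$ and has $q$ zeros. A point $x\in\cA$ is on two such lines, and their directions span the same space as $U(x)$ and $V(x)$. This proves the first statement. The second follows by applying the first in $E_{q-3}$, $E_{q-2}$ and $E_{q-1}$.
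\end{proof}

\begin{theorem}\label{thm:hexlarge}
A closed line set in $\Hex(q)$, $p\geq5$, has at least $(q^2-1)(q-2)(2q-1)/60$ lines.
\end{theorem}
\begin{proof}
Put $W=\partial_3+2X_2\partial_5-2X_1\partial_6$. Direct computation gives
\[
UV-VU=-2W,\qquad UW-WU=-3\partial_6,\qquad VW-WV=3\partial_5 .
\]
Let $f\in E_{q-3}$ vanish on $\cA$. Since $p\geq5$, Lemma \ref{lem:propagate} shows that $Uf$, $Vf$, $Wf$, $\partial_5f$ and $\partial_6f$ vanish on $\cA$. The formula for $W$ then shows that $\partial_3f$ vanishes on $\cA$, and those for $U$ and $V$ show the same for $\partial_1f$ and $\partial_2f$.

If $g^p\in E_{q-3}$, then $\deg g\leq 2(q-3)/p\leq q-3$, so $g\in E_{q-3}$. By Lemma \ref{lem:descent}, $|\cA|\geq\dim E_{q-3}$. The bound follows from \eqref{eq:affine} and \eqref{eq:dimE}.
\end{proof}

\subsection{Closed line sets in $\Hex(q)$, $p=2$}\label{sec:hexeven}

We keep the notation of Subsection \ref{sec:hex}, take $q$ even, and put $T=X_3+X_1X_2$. The coefficient vectors of $U$ and $V$ are now
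\[
U(X)=(1,0,X_2,X_2^2,T),\qquad V(X)=(0,1,X_1,T,X_1^2),
\]
and $UT=VT=0$. These derivations commute, so we need second order operators as well. Let $U^{(2)}f$ and $V^{(2)}f$ be the coefficients of $\tau^2$ in $f(X+\tau U(X))$ and $f(X+\tau V(X))$. Both have degree at most $\deg f+2$.

\begin{lemma}\label{lem:identities}
The coefficient of $\tau^2$ in $f\big(X+\tau\alpha U(X)+\tau\beta V(X)\big)$ is
\[
\alpha^2U^{(2)}f+\alpha\beta\,(UVf+\partial_3f)+\beta^2V^{(2)}f .
\]
Furthermore,
\begin{align*}
U^{(2)}U&=UU^{(2)}, & U^{(2)}V&=VU^{(2)}+\partial_6, & \partial_3U&=U\partial_3+\partial_6,\\
V^{(2)}V&=VV^{(2)}, & V^{(2)}U&=UV^{(2)}+\partial_5, & \partial_3V&=V\partial_3+\partial_5 .
\end{align*}
\end{lemma}
\begin{proof}
Write $e_i$ for the unit vector of the coordinate $X_i$. Applying $U$ to the entries of $V(X)$ gives $e_3$, and so does applying $V$ to the entries of $U(X)$. The coefficient of $\tau^2\alpha\beta$ is $\sum_{i,j}U(X)_iV(X)_j\partial_i\partial_jf$, which therefore equals $UVf+\partial_3f$. This proves the first statement.

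Let $\Phi(X)=X+\tau U(X)$. This substitution fixes $X_2$ and $T$ and sends $X_1$ to $X_1+\tau$. So $U(\Phi(X))=U(X)$ and $V(\Phi(X))=V(X)+\tau e_3+\tau^2e_6$. Since $U$ annihilates the entries of $U(X)$, the chain rule gives
\[
U(f\circ\Phi)=(Uf)\circ\Phi,\qquad V(f\circ\Phi)=(Vf+\tau^2\partial_6f)\circ\Phi .
\]
Comparing coefficients of $\tau^2$ gives the first two identities in the first row, and the third is immediate. The second row follows by exchanging $X_1$ with $X_2$ and $X_5$ with $X_6$.
\end{proof}

\begin{theorem}\label{thm:hexeven}
A closed line set in $\Hex(q)$, $q$ even, has at least $(q^2-1)(q-2)/12$ lines.
\end{theorem}
\begin{proof}
We may assume that $q\geq4$. Let $E$ be the space of polynomials of degree at most $q-3$ in the four variables $X_1,X_2,X_5,X_6$, and let $g\in E$ vanish on $\cA$. Let $x\in\cA$, and let $\alpha U(x)+\beta V(x)$ be the direction of a line of $\cL$ through $x$. By Lemma \ref{lem:propagate}, each $f\in\{g,Ug,Vg\}$ vanishes identically on this line and satisfies $UVf(x)=0$. So Lemma \ref{lem:identities} gives
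\begin{equation}\label{eq:quadratic}
\alpha^2U^{(2)}f(x)+\alpha\beta\,\partial_3f(x)+\beta^2V^{(2)}f(x)=0 .
\end{equation}
As $\cL$ is closed, this holds for two linearly independent pairs $(\alpha,\beta)$.

First take $f=g$, so that $\partial_3f=0$. The two pairs $(\alpha^2,\beta^2)$ are also independent, so $U^{(2)}g$ and $V^{(2)}g$ vanish on $\cA$. They have degree at most $q-1$, so by Lemma \ref{lem:propagate} their images under $U$ and $V$ vanish on $\cA$ too.

Now take $f=Vg$ and $f=Ug$. By the identities of Lemma \ref{lem:identities}, Equation \eqref{eq:quadratic} becomes
\[
\alpha\big(\alpha\,\partial_6g(x)+\beta\,\partial_5g(x)\big)=0\qquad\text{and}\qquad\beta\big(\alpha\,\partial_6g(x)+\beta\,\partial_5g(x)\big)=0,
\]
respectively. Thus $\alpha\,\partial_6g(x)+\beta\,\partial_5g(x)=0$ for both pairs, and $\partial_5g(x)=\partial_6g(x)=0$. From $Ug(x)=Vg(x)=0$ we then get $\partial_1g(x)=\partial_2g(x)=0$.

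By Lemma \ref{lem:descent}, $|\cA|\geq\dim E=\binom{q+1}{4}$, and \eqref{eq:affine} finishes the proof.
\end{proof}

\subsection{Closed line sets in $H(4,q^2)$}

The quadrangle $H(4,q^2)$ consists of the points and lines of $\PG(4,q^2)$ on the hypersurface $\eta=0$, where $\eta=X_0^{q+1}+\cdots+X_4^{q+1}$. We work over the algebraic closure $K$ of $\F_q$, and put $R=K[X_0,\ldots,X_4]/(\eta)$. The hypersurface is smooth, so the following form of the Grothendieck--Lefschetz theorem applies to $R$.

\begin{result}[{see \cite[Expos\'e XI, Corollaire 3.14, and Expos\'e XII, Corollaire 3.7]{sga}}]\label{res:ufd}
The homogeneous coordinate ring of a smooth hypersurface in projective $4$-space over an algebraically closed field is a unique factorisation domain.
\end{result}

The ring $R$ is free over $K[X_0,\ldots,X_3]$ with basis $1,X_4,\ldots,X_4^q$. So its part of degree $j\geq q$ has dimension
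\begin{equation}\label{eq:dimR}
\dim R_j=\sum_{i=0}^q\binom{j-i+3}{3}.
\end{equation}
Let $I\subseteq R$ be the homogeneous ideal of the union of the lines of $\cL$, taken over $K$, and put $\varphi(j)=\dim R_j/I_j$. Then $\varphi(0)=1$, the function $\varphi$ is non-decreasing, and $\varphi(j)\leq N(j+1)$. The union is a curve of degree $N$, so $\varphi(j)-\varphi(j-1)=N$ for large $j$. A form of degree $q^2$ that vanishes on $\cP$ vanishes identically on the lines of $\cL$. So by \eqref{eq:flags},
\begin{equation}\label{eq:phiupper}
\varphi(q^2)\leq|\cP|\leq \tfrac12(q^2+1)N .
\end{equation}

\begin{lemma}\label{lem:growth}
If $I$ contains non-zero forms $F$ and $G$ of degrees $a$ and $b$ that are coprime in $R$, then $\varphi(j)-\varphi(j-1)\geq N$ for all $j\geq q+a+b-2$.
\end{lemma}
\begin{proof}
By Result \ref{res:ufd}, the common zeros of $\eta,F,G$ form a curve. Choose a linear form $z$ that vanishes on no component of this curve, and a linear form $z'$ that has no common zero with $z$ on it. Then $\eta,F,G,z,z'$ is a regular sequence, so $R/(F,G,z,z')$ is zero in all degrees larger than $q+(a-1)+(b-1)$.

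Let $M=R/(I+zR)$. Since $z$ vanishes on no line of $\cL$, it is not a zero divisor of $R/I$, and $\dim M_j=\varphi(j)-\varphi(j-1)$. The ring $M/z'M$ is a quotient of $R/(F,G,z,z')$. So multiplication by $z'$ maps $M_j$ onto $M_{j+1}$ for all $j\geq q+a+b-2$. In this range $\dim M_j$ is therefore non-increasing, and it equals $N$ for large $j$.
\end{proof}

\begin{theorem}\label{thm:hermitian}
A closed line set in $H(4,q^2)$ has at least $q^3-12q^2-q$ lines.
\end{theorem}
\begin{proof}
Put $\kappa=q^2-12q-1$. We have to show that $N\geq q\kappa$, so we may assume that $\kappa>0$ and $N\leq q^3$. By \eqref{eq:dimR},
\[
\dim R_{4q-1}\geq(q+1)\binom{3q+2}{3}>4q^4\geq 4qN\geq\varphi(4q-1),
\]
so $I$ contains a non-zero form $F$ of degree $4q-1$.

Let $m$ be the largest integer with $0\leq m\leq q^2$ such that no element of $I_m$ is coprime to $F$; it exists because $I_0=0$. We claim that
\begin{equation}\label{eq:philower}
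\varphi(q^2)\geq\varphi(m)+N(q^2-m-5q).
\end{equation}
This is clear if $m+5q\geq q^2$. Otherwise $I_{m+1}$ contains a form coprime to $F$. Lemma \ref{lem:growth} then gives $\varphi(j)-\varphi(j-1)\geq N$ for all $j\geq m+5q-2$, and the claim follows.

Put $x=m-q$. Combining \eqref{eq:phiupper} and \eqref{eq:philower} gives
\begin{equation}\label{eq:combined}
2\varphi(m)\leq N(2x-\kappa).
\end{equation}
In particular $2x>\kappa>0$, so $m>q$.

Every element of $I_m$ is divisible by one of the finitely many prime factors of $F$. Since $K$ is infinite, one of these factors divides all elements of $I_m$. It is homogeneous of positive degree, so $\dim I_m\leq\dim R_{m-1}$. Hence
\[
\varphi(m)\geq\dim R_m-\dim R_{m-1}=\sum_{i=0}^q\binom{m-i+2}{2}\geq\tfrac12qx^2\geq\tfrac12q\kappa(2x-\kappa),
\]
where the last step is $(x-\kappa)^2\geq0$. Together with \eqref{eq:combined}, this shows that $N\geq q\kappa$.
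\end{proof}

\section{Code words of small weight}

\subsection{A general construction}

The following construction is standard; compare \cite{psv} for quadrangles.

\begin{example}\label{ex:general}
Let $\Gamma$ be a generalised $2n$-gon of order $(s,t)$, and measure distances in its collinearity graph. For a point $x$ and a line $\ell$, one point of $\ell$ is at some distance $i\leq n-1$ from $x$, and the other $s$ points are at distance $i+1$. Define integers by $w_n=0$ and $w_i=1-sw_{i+1}$, and let $\mathbf v_x$ take the value $w_i$ on the points at distance $i$ from $x$. Then $\mathbf v_x$ has sum $1$ on every line.

For distinct collinear points $x$ and $y$, the vector $\mathbf v_x-\mathbf v_y$ is therefore in the dual code over every field. It can be non-zero only at points whose nearest point on the line $xy$ is $x$ or $y$, and there are $2\sum_{i<n}(st)^i$ such points. It takes the value $w_{n-1}-w_n=1$, so it is a non-zero code word of weight at most $2\sum_{i<n}(st)^i$.
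\end{example}

\subsection{Code words with two symbols in $Q(4,q)$}

\begin{proposition}\label{prop:torus}
For odd $q\geq5$, there is a set of $q^2-1$ points of $Q(4,q)$, each labelled $1$ or $-1$, such that every line meeting the set contains exactly one point with each label.
\end{proposition}
\begin{proof}
Let $\gamma\neq0,1$ be a square in $\F_q$. We describe $Q(4,q)$ by the equation
\[
y^{q+1}=\gamma x_1x_2+(1-\gamma)z^2,\qquad x_1,x_2,z\in\F_q,\quad y\in\F_{q^2}.
\]
Let $\cT$ consist of the $q^2-1$ points $(x_1,x_2,y,z)=(a,a^{-1},b,1)$ with $a\in\F_q^*$ and $b^{q+1}=1$, and give such a point the label $a^{(q-1)/2}b^{(q+1)/2}$. The maps $(x_1,x_2,y,z)\mapsto(ax_1,a^{-1}x_2,by,z)$ preserve the quadric, act transitively on $\cT$, and either preserve or exchange the labels. So it suffices to consider a line $\ell$ of the quadric through $P=(1,1,1,1)$.

The line $\ell$ meets the hyperplane $z=0$ in a point $D=(d_1,d_2,w,0)$, and
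\[
w^{q+1}=\gamma d_1d_2,\qquad w+w^q=\gamma(d_1+d_2).
\]
If $w=0$ then $d_1=d_2=0$, which is impossible. So $w$, $d_1$ and $d_2$ are non-zero. If $d_1+d_2=0$, then $w^q=-w$ and $w^2=\gamma d_1^2$. The latter puts $w$ in $\F_q$, contradicting the former. So $d_1+d_2\neq0$.

The point $P+\tau D$ lies in $\cT$ if and only if $(1+\tau d_1)(1+\tau d_2)=1$. The only non-zero solution is $\tau=-(d_1+d_2)/(d_1d_2)=-(w+w^q)/w^{q+1}$, which gives $a=-d_1/d_2$ and $b=-w^{1-q}$. As $\gamma$ is a square, the label of this point is
\[
(-1)^{(q-1)/2}w^{(q^2-1)/2}\cdot(-1)^{(q+1)/2}w^{-(q^2-1)/2}=-1,
\]
whereas $P$ has label $1$.
\end{proof}

\begin{example}\label{ex:ten}
Over $\F_3$, the $5\times5$ matrix with $1$ on the diagonal and $-1$ elsewhere has rank $4$. So it is the Gram matrix of five vectors $v_1,\ldots,v_5$, no two of them proportional, in a $4$-space with a non-degenerate symmetric form $B$. The quadric $B(v,v)=z^2$ is a $Q(4,3)$, and it contains the ten points $(v_i,\pm1)$. Two of these are collinear exactly when they have different indices and opposite signs. So each of them has four pairwise non-collinear neighbours in the set, one on each line through it. The signs form a code word of weight $10$ over every field.
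\end{example}

\subsection{A binary code word in $\Hex(q)^D$, $q$ even}

\begin{proposition}\label{prop:binary}
For $q$ even, there is a set of $2q^3$ lines of $\Hex(q)$ that covers every point an even number of times.
\end{proposition}
\begin{proof}
We use the notation of Subsection \ref{sec:hexeven}. Through each of the $q^4$ affine points $x$ with $T(x)=0$, take the two lines with directions $U(x)$ and $V(x)$. Along a line of the first kind, $T$ and $U(X)$ are constant. So these lines partition the $q^4$ points, and there are $q^3$ of them. The same holds for the second kind. Hence every affine point is covered twice or not at all.

The line of the first kind through $x$ meets $X_4=0$ in the point
\[
(X_0,\ldots,X_6)=(x_2x_3+x_5,\,1,\,0,\,x_2,\,0,\,x_2^2,\,0),
\]
which does not depend on $x_6$. Since $X_6$ is constant on the affine part of the line, varying $x_6$ gives $q$ distinct lines through this point. So the number of lines of the first kind through any point of $X_4=0$ is a multiple of $q$. By symmetry, the same is true for the second kind.
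\end{proof}

\subsection{The proof of the Main Theorem}

A non-empty set without tangents in $Q(4,q)$, $\Hex(q)^D$ or $H(4,q^2)^D$ is a closed line set in $W(q)$, $\Hex(q)$ or $H(4,q^2)$, respectively. So the lower bounds are Theorems \ref{thm:symplectic}, \ref{thm:hexlarge}, \ref{thm:hexeven} and \ref{thm:hermitian}, and they apply to the support of a non-zero code word over any field.

The upper bound in (i) is Proposition \ref{prop:torus}. For $q=3$ the lower bound equals $10$, and it is attained by Example \ref{ex:ten}. The upper bound in (ii) is Example \ref{ex:general}, and the one in (iii) is Proposition \ref{prop:binary}.

For (iv), take a non-degenerate hyperplane section $H(3,q^2)$ of $H(4,q^2)$. Its dual has order $(q,q^2)$. So Example \ref{ex:general} gives a non-zero function on its lines, supported on at most $2(q^3+1)$ of them, with sum zero at every point. All points of these lines lie in the section, so extending the function by zero gives a word of the dual code of $H(4,q^2)^D$. This proves the Main Theorem.

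Corollary \ref{cor:table} follows by combining the Main Theorem with Results \ref{res:tree} and \ref{res:eigen} and Example \ref{ex:general}.

\end{document}
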